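\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Rea}{{\mathbb R}}
\DeclareMathOperator{\boxx}{box}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Boxicity of simplicial complexes via Helly's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $d$-boxicity of a simplicial complex $X$ is the least number of nerves of
families of convex sets in $\Rea^d$ whose intersection is $X$. Lew proved that
if $X$ has $n>d$ vertices and its missing faces have dimension at most $d$, then
its $d$-boxicity is at most $\frac{1}{d+1}\binom{n}{d}$, and that the extremal
complexes are given by Steiner $(d,d+1,n)$-systems.

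We give a short elementary proof of this theorem, including the
characterization of equality for all $d\geq 1$. The homological part of the
original argument is replaced by one application of Helly's theorem to $d+2$
sets. No other outside result is used.
\end{abstract}

\section{Introduction}

Let $V$ be a finite set and let $d\geq 1$. A simplicial complex on vertex set
$V$ is \emph{$d$-representable} if it is the \emph{nerve}
\[
    \left\{\sigma\subset V:\ \cap_{v\in\sigma}C_v\neq\emptyset\right\}
\]
of some family $\{C_v\}_{v\in V}$ of compact convex sets in $\Rea^d$. For a
complex $X$ on $V$, the \emph{$d$-boxicity} $\boxx_d(X)$ is the least number of
$d$-representable complexes on $V$ whose intersection is $X$ (the empty
intersection is $2^V$). The \emph{missing faces} of $X$ are its
inclusion-minimal non-faces, and $h(X)$ denotes the largest dimension of a
missing face.

When $X$ is the clique complex of a graph, $\boxx_1(X)$ is the usual boxicity of
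that graph. Roberts \cite{roberts} showed that it is at most $\lfloor
n/2\rfloor$, where $n=|V|$. Witsenhausen \cite{witsenhausen} obtained the bound
$\boxx_d(X)\leq\frac12\binom nd$ when every missing face has dimension $d$, and
used Steiner triple systems to construct complexes with
$\boxx_2(X)\geq\frac13\binom n2$.

The sharp bound was found by Lew. Recall that a family of $(d+1)$-subsets of $V$
is a \emph{Steiner $(d,d+1,n)$-system} if it covers each $d$-subset of $V$
exactly once, and a \emph{partial} Steiner $(d,d+1,n)$-system if it covers each
of them at most once.

\begin{theorem}[Lew \cite{lew}]\label{thm:main}
Let $X$ be a complex on $n\geq d+1$ vertices with $h(X)\leq d$. Then
\[
    \boxx_d(X)\leq\left\lfloor\frac{1}{d+1}\binom nd\right\rfloor.
\]
When $h(X)=d$, the equality $\boxx_d(X)=\frac{1}{d+1}\binom nd$ holds precisely
when the set of missing faces of $X$ is a Steiner $(d,d+1,n)$-system.
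\end{theorem}

The assumption $n\geq d+1$ is implicit in \cite{lew}. It is automatic if
$h(X)=d$, while for $n\leq d$ the right-hand side is $0$ and the inequality is
false for every $X\neq 2^V$.

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. In the proof
in \cite{lew}, the only earlier one that we know of, the lower bound for Steiner
systems is topological. It selects two missing faces with largest intersection,
analyzes the missing faces inside their union, and applies the form of Alexander
duality due to Bj\"orner, Butler and Matveev \cite{bbm} to produce a homology
class that the nerve theorem forbids. We replace all of this by the following
fact, which we deduce directly from Helly's theorem. Call two $(d+1)$-subsets of
$V$ \emph{neighbors} if they have exactly $d$ elements in common.

\begin{theorem}\label{thm:isolated}
Let $A$ be a missing face of size $d+1$ of a $d$-representable complex $Y$. If
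all the neighbors of $A$ are faces of $Y$, then $Y$ has no other missing face.
\end{theorem}

For the upper bound we use a reformulation of \cite[Theorem 11]{lew}:

\begin{theorem}\label{thm:local}
Let $X$ be a complex on $V$, and let $U\subset V$ be a non-face of size $d+1$.
Then there is a $d$-representable complex $X_U\supset X$ on $V$ such that every
$\tau\in X_U$ with $|\tau\setminus U|\leq 1$ belongs to $X$.
\end{theorem}

The construction behind Theorem \ref{thm:local} is essentially Lew's, and goes
back to Wegner \cite{wegner67}. We define all the convex sets by a single
formula and verify it by looking at zero coordinates. This removes the
face-removal lemma and the case distinctions of \cite[Section 5]{lew}. The
choice of the sets $U$ by a maximal packing, and the exchange step in the
equality case for $d\geq2$, are taken from \cite[Section 6]{lew}; for graphs the
packing argument is due to Cozzens and Roberts \cite{cozzens}. The equality case
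for $d=1$, which \cite{lew} quotes from \cite{witsenhausen}, is proved here by
inspecting four vertices.

Section \ref{sec:lower} treats Theorem \ref{thm:isolated} and the resulting
lower bound, and Section \ref{sec:upper} treats Theorem \ref{thm:local} and the
resulting upper bound. Theorem \ref{thm:main} is deduced in Section
\ref{sec:main}. Section \ref{sec:conc}, which is not needed for the proof,
explains how to recover Lew's extension of the lower bound to Leray complexes.

\section{A lower bound on $d$-boxicity}\label{sec:lower}

We use the basic case of Helly's theorem \cite{helly}: \emph{if every $d+1$ of
$d+2$ given convex sets in $\Rea^d$ have a common point, then all $d+2$ of them
do.}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Let $Y$ be the nerve of the compact convex sets $\{C_v\}_{v\in V}$ in $\Rea^d$.
It suffices to show that $V\setminus\{a\}\in Y$ for each $a\in A$, since then
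every non-face of $Y$ contains $A$.

Fix $a\in A$ and put $D=\cap_{u\in A\setminus\{a\}}C_u$. As $A$ is a missing
face, the compact sets $D$ and $C_a$ are non-empty and disjoint. Let $p$ be a
point of $D$ nearest to $C_a$, at distance $r>0$ from it, and let
\[
    K=\conv(C_a\cup\{p\}).
\]
A point of $K$ other than $p$ has the form $(1-t)p+ty$ with $y\in C_a$ and
$0<t\leq 1$. By convexity, its distance from $C_a$ is at most $(1-t)r<r$. Hence
\[
    K\cap D=\{p\}.
\]

Now let $v\in V\setminus A$. Consider the $d+2$ sets $C_u$ with $u\in
A\cup\{v\}$, and enlarge $C_a$ to $K$. The $d+1$ sets indexed by $A$ now share
the point $p$. Any other $d+1$ of the sets are indexed by a neighbor of $A$, so
they also share a point. By Helly's theorem, some point lies in $K\cap D\cap
C_v$, and this point can only be $p$. Thus $p\in C_v$ for all $v\notin A$. Since
also $p\in D$, we get $V\setminus\{a\}\in Y$.
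\end{proof}

\begin{corollary}\label{cor:lower}
If the set $\mathcal M$ of missing faces of $X$ is a partial Steiner
$(d,d+1,n)$-system, then $\boxx_d(X)\geq|\mathcal M|$.
\end{corollary}

\begin{proof}
Let $X=Y_1\cap\dots\cap Y_k$ with each $Y_i$ $d$-representable, and let
$A\in\mathcal M$. Choose $i$ with $A\notin Y_i$. The proper subsets of $A$ and
the neighbors of $A$ contain no member of $\mathcal M$, so they belong to
$X\subset Y_i$. By Theorem \ref{thm:isolated}, $A$ is the only missing face of
$Y_i$. Distinct members of $\mathcal M$ therefore receive distinct indices, and
$k\geq|\mathcal M|$.
\end{proof}

\begin{remark}
Combining an extremal point with Helly's theorem is a standard device; see
\cite{wegner75} and \cite[Section 8.1]{matousek}. The particular points $p$ used
above appear in the work of Lehel and T\'oth \cite{lehel}, as the vertices of
the simplex spanned by the hollow that the sets $C_u$, $u\in A$, enclose. We do
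not need their theorem.
\end{remark}

\section{An upper bound on $d$-boxicity}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We work in the $d$-dimensional affine space $\{x\in\Rea^U:\sum_{u\in
U}x(u)=1\}$. For $\sigma\in X$, the set $U\setminus\sigma$ is non-empty because
$U\notin X$. Let $p_\sigma$ be the uniform probability vector on
$U\setminus\sigma$, so that for $u\in U$ we have $p_\sigma(u)=0$ if and only if
$u\in\sigma$. Let $X_U$ be the nerve of the polytopes
\[
    C_v=\conv\{p_\sigma:\ v\in\sigma\in X\},\qquad v\in V.
\]
If $\sigma\in X$, then $p_\sigma\in C_v$ for all $v\in\sigma$. So $X\subset
X_U$.

Let $\tau\in X_U$ be non-empty, with $|\tau\setminus U|\leq1$. Choose $v\in\tau$
such that $\tau\setminus\{v\}\subset U$, and a point $x\in\cap_{u\in\tau}C_u$.
Write $x$ as a convex combination of the points defining $C_v$, and let
$p_\sigma$, where $v\in\sigma\in X$, have a positive coefficient. For each
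$u\in\tau\setminus\{v\}$, the $u$-th coordinate vanishes on $C_u$, and so
$x(u)=0$. As all coordinates are non-negative, this forces $p_\sigma(u)=0$, that
is, $u\in\sigma$. Hence $\tau\subset\sigma$, and $\tau\in X$.
\end{proof}

From now on, $\mathcal N$ denotes the family of all non-faces of $X$ of size
$d+1$. A subfamily $\mathcal D\subset\mathcal N$ is \emph{dominating} if each
member of $\mathcal N\setminus\mathcal D$ has a neighbor in $\mathcal D$.

\begin{corollary}\label{cor:upper}
If $h(X)\leq d<n$ and $\mathcal D\subset\mathcal N$ is dominating, then
$\boxx_d(X)\leq|\mathcal D|$.
\end{corollary}

\begin{proof}
Any missing face $\tau$ of $X$ extends to a set $T\in\mathcal N$, and
$|T\setminus U|\leq1$ for some $U\in\mathcal D$. By Theorem \ref{thm:local},
$\tau\notin X_U$. So the complex $\cap_{U\in\mathcal D}X_U$ contains $X$ but
none of its missing faces, and therefore equals $X$.
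\end{proof}

\section{Complexes of maximal $d$-boxicity}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal A$ be a maximal subfamily of $\mathcal N$ in which no two sets are
neighbors. By maximality, $\mathcal A$ is dominating. Each member of $\mathcal
A$ covers $d+1$ sets of size $d$, and no $d$-set is covered twice. Hence, by
Corollary \ref{cor:upper},
\begin{equation}\label{eq:bound}
    \boxx_d(X)\leq|\mathcal A|\leq\frac1{d+1}\binom nd.
\end{equation}
This proves the first assertion. A Steiner $(d,d+1,n)$-system has
$\frac1{d+1}\binom nd$ members, so if the missing faces of $X$ form one, then
equality holds by Corollary \ref{cor:lower}.

Conversely, suppose that $h(X)=d$ and that equality holds throughout
\eqref{eq:bound}. Then $\mathcal A$ is a Steiner system. In particular, every
$(d+1)$-set outside $\mathcal A$ has exactly $d+1$ neighbors in $\mathcal A$,
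one through each of its $d$-subsets.

We claim that $\mathcal N=\mathcal A$. If not, take $T\in\mathcal
N\setminus\mathcal A$ and two distinct neighbors $A,B\in\mathcal A$ of $T$, and
put $\mathcal A'=\mathcal A\setminus\{A,B\}$. We show that
$\boxx_d(X)\leq|\mathcal A'|+1<|\mathcal A|$, which is a contradiction.
\begin{enumerate}
\item Let $d\geq2$. Each member of $\mathcal N\setminus\mathcal A$ still has at
least $d-1\geq1$ neighbors in $\mathcal A'$, while $A$ and $B$ are neighbors of
$T$. So $\mathcal A'\cup\{T\}$ is dominating, and Corollary \ref{cor:upper}
applies.

\item Let $d=1$, so that $\mathcal A$ is a perfect matching of $V$. Write
$A=\{a,a'\}$, $B=\{b,b'\}$, $T=\{a,b\}$, and let $W=A\cup B$. The complex
induced by $X$ on $W$ is a subgraph of the path $a,b',a',b$, and hence is the
nerve of four intervals. Assign to every vertex outside $W$ one interval
containing all four. This shows that $Y=\{\sigma\subset V:\sigma\cap W\in
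X\}\supset X$ is $1$-representable. A missing face $\tau$ of $X$ either lies in
$W$, and then $\tau\notin Y$, or meets some $U\in\mathcal A'$, and then
$|\tau\setminus U|\leq 1$ and $\tau\notin X_U$. So $X=Y\cap\bigcap_{U\in\mathcal
A'}X_U$.
\end{enumerate}

Thus $\mathcal N$ is a Steiner system. To see that it is the set of missing
faces, it remains to check that every $d$-set is a face of $X$. If $n=d+1$, this
holds because $h(X)=d$ makes $V$ a missing face. If $n\geq d+2$, it holds
because a non-face of size $d$ would lie in $n-d\geq2$ members of the Steiner
system $\mathcal N$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Fix a field of coefficients. A complex $Y$ is \emph{$d$-Leray} if none of its
induced subcomplexes $Y[S]$ has non-zero reduced homology in dimension $d$ or
higher. Lew \cite[Theorem 3]{lew} shows that the bound of Corollary
\ref{cor:lower} persists for intersections of $d$-Leray complexes. Our proof of
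that corollary uses representability only through Theorem \ref{thm:isolated}. So
this extension is a consequence of the next statement, whose proof needs no
duality.

\begin{proposition}
Theorem \ref{thm:isolated} remains true if $Y$ is assumed to be $d$-Leray
instead of $d$-representable.
\end{proposition}

\begin{proof}
We show, by induction on $|W|$, that $(A\setminus\{a\})\cup W\in Y$ for all
$W\subset V\setminus A$ and all $a\in A$. The case $W=V\setminus A$ then
finishes the proof as before.

For $|W|\leq1$ this is the hypothesis. Let $|W|\geq2$. By induction, $Y[A\cup
W]$ contains the join of the boundaries of the simplices on $A$ and on $W$. This
join is a sphere of dimension $d+|W|-2\geq d$, so its fundamental cycle is a
boundary in $Y[A\cup W]$. Therefore each of its facets
$(A\setminus\{a\})\cup(W\setminus\{w\})$ is properly contained in a face of
$Y[A\cup W]$. Since $A\notin Y$, that face must be $(A\setminus\{a\})\cup W$.
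\end{proof}

\end{document}
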